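\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}

\title{Bethe vectors of elliptic Gaudin models for Lie superalgebras
and their completeness for $osp(1|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Creation operators and Bethe eigenfunctions are constructed for the elliptic
Gaudin model of every basic classical Lie superalgebra. For $osp(1|2)$, with
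arbitrary complex spins and distinct sites, the number of independent Bethe
eigenfunctions is found for all but finitely many energies. They are complete
unless some spin is a positive half-odd integer smaller than half the number
of Bethe roots. For all spins, a differential operator is shown to intertwine
the $osp(1|2)$ and $sl(2)$ models. With one site this is the known relation
between the Lam\'e and Treibich--Verdier operators.
\end{abstract}

\section{Introduction}

Among the Gaudin models \cite{G}, the rational and trigonometric ones can be
reached by degenerating a model on an elliptic curve. The hamiltonians of the
latter are differential operators in a dynamical variable $q$. They form the
right hand sides of the Knizhnik--Zamolodchikov--Bernard (KZB) equations
\cite{FW}. For simple Lie algebras their Bethe eigenfunctions were found by
Felder and Varchenko \cite{FV} (see also \cite{FG,KT}). For $sl(2)$ with spin
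$1/2$ at every site, Thompson and Varchenko \cite{TV} showed that at large
twist the leading terms of these functions form a basis of the zero weight
space.

For Lie superalgebras the Bethe Ansatz results known to us concern rational and
trigonometric models. Kulish and Manojlovi\'c \cite{KM} defined creation
operators for the rational $osp(1|2)$ model and proved that they produce
eigenvectors. They noticed that the Bethe equations and eigenvalues are those
of $sl(2)$, in line with the correspondence of representations in \cite{RS}.
The trigonometric model followed in \cite{KM2}. The rational $gl(m|n)$ model,
including completeness, was studied in \cite{MVY,CL,CCL}. Bethe equations and
higher hamiltonians of the rational orthosymplectic models are treated in
\cite{LM,MNR}.

Here we construct Bethe eigenfunctions of the elliptic model for any basic
classical Lie superalgebra, any Borel subalgebra and any lowest weights
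(Section 3). The eigenvector theorem of \cite{KM} for the Gaudin realization is
a limiting case. The creation operators are obtained from a single element of
a nilpotent group with prescribed poles. This device is related to the
factorization used by Sklyanin \cite{S}, and it makes the proof independent of
the parities of the roots.

For $osp(1|2)$ we then settle the converse question, which eigenfunctions arise
in this way (Section 4). The spins are arbitrary complex numbers and no
genericity of the sites or of the curve is assumed. The Bethe Ansatz is complete
outside finitely many energies, except at certain half-odd spins. There it
fails although the modules are irreducible, and we count the missing
eigenfunctions. Finally, the coincidence of eigenvalues noticed in \cite{KM} is
lifted to an identity between the elliptic hamiltonians themselves (Section 5).
Its one-site case is an isospectrality conjectured by Khare and Sukhatme and
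proved by Takemura \cite{T}.

\section{Elliptic $r$-matrix and Gaudin hamiltonians}

Let $\Gamma=\Z+\tau\Z$ and let $\theta$ be the odd Jacobi theta function with
$\theta'(0)=1$. Put
\[
\zeta=\theta'/\theta,\qquad \wp=-\zeta',\qquad
\sigma_w(x)=\frac{\theta(w-x)}{\theta(w)\theta(x)} .
\]
Thus $\wp$ differs from the Weierstrass function by a constant. These functions
have period $1$ in each variable, and
\begin{gather*}
\zeta(x+\tau)=\zeta(x)-2\pi i,\quad
\sigma_w(x+\tau)=e^{2\pi iw}\sigma_w(x),\quad
\sigma_{w+\tau}(x)=e^{2\pi ix}\sigma_w(x),\\
\sigma_{-w}(x)=-\sigma_w(-x),\qquad
\sigma_w(x)\sigma_{-w}(x)=\wp(x)-\wp(w).
\end{gather*}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple Lie algebra or a basic classical Lie
superalgebra, with $gl(n|n)$ taken in place of $psl(n|n)$. Put
$\bo_\pm=\h\oplus\n_\pm$. We use the following standard facts \cite{CW}. There
is an even nondegenerate supersymmetric invariant form, which identifies $\h$
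with $\h^*$. The simple roots are linearly independent. The vector
$2\varrho=\sum_{\alpha>0}(-1)^{|\alpha|}\alpha$ satisfies
$(2\varrho,\alpha)=(\alpha,\alpha)$ for every simple $\alpha$. Choose an
orthonormal basis $h_\nu$ of $\h$ and root vectors $e_\alpha\in\n_+$,
$f_\alpha\in\n_-$ with $(f_\alpha,e_\alpha)=1$. Then
\begin{equation}\label{Theta}
\Theta=\sum_\nu h_\nu\otimes h_\nu+2\sum_{\alpha>0}e_\alpha\otimes f_\alpha
\end{equation}
has the invariant Casimir tensor as its supersymmetric part.

Let $q\in\h$ be generic. We regard the elliptic dynamical $r$-matrix as the
operator $s(x)$ on $\g$ that equals $\zeta(x)$ on $\h$ and
$\sigma_{\alpha(q)}(x)$ on $\g_\alpha$. It satisfies
\begin{equation}\label{skew}
(s(x)u,u')=-(u,s(-x)u').
\end{equation}
Let $\Xi$ act on vectors of weight $\alpha$ as $e^{-2\pi i\alpha(q)}$. A function
$W$ is called \emph{twisted periodic} if $W(x+1)=W(x)$ and $W(x+\tau)=\Xi W(x)$.
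An entire twisted periodic function has no components of nonzero weight.

More generally, suppose that $W$ is $\g$-valued and $1$-periodic, and that
$W(x+\tau)=\Xi W(x)+2\pi iu$ with $u\in\h$. If its poles modulo $\Gamma$ are
simple, with polar parts $W_p/(p-x)$, then Liouville's theorem gives
\begin{equation}\label{pf}
W(x)=\sum_p s(p-x)W_p+c,\qquad c\in\h,\qquad \sum_p(W_p)_\h=u .
\end{equation}
The subscript $\h$ denotes the Cartan component.

Take points $z_1,\dots,z_N$ distinct modulo $\Gamma$. Let $V_a$ be a module
generated by an even lowest weight vector $\omega_a$ of weight $-\gamma_a$. Put
$V=\bigotimes_aV_a$ and $\Omega=\bigotimes_a\omega_a$. The currents
\[
J_\lambda[u]=\partial_{u_\h}+\sum_a\bigl(s(\lambda-z_a)u\bigr)^{(a)},
\qquad u\in\g,
\]
act on $V$-valued functions of $q$; here $\partial_h$ is the derivative in $q$
along $h$. We write $J'_\lambda[u]=\sum_a(s'(\lambda-z_a)u)^{(a)}$. The generating
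function of the hamiltonians is
\begin{equation}\label{t}
t(\lambda)=\sum_\nu J_\lambda[h_\nu]^2+J'_\lambda[2\varrho]
+2\sum_{\alpha>0}J_\lambda[e_\alpha]J_\lambda[f_\alpha].
\end{equation}
On functions with values in the zero weight space $V[0]$ it is elliptic in
$\lambda$. Its double poles are given by the Casimir element, so
\begin{equation}\label{H}
t(\lambda)=\sum_a(\gamma_a,\gamma_a+2\varrho)\,\wp(\lambda-z_a)
+2\sum_aH^{(a)}\zeta(\lambda-z_a)+H^{(0)} .
\end{equation}
The Gaudin hamiltonians $H^{(1)},\dots,H^{(N)}$ have order at most one in $q$.
The operator $H^{(0)}$ is the Laplacian plus a matrix potential.

\section{Creation operators and Bethe vectors}

Write $\sum_a\gamma_a=\alpha_1+\dots+\alpha_M$ as a sum of simple roots, with
repetitions allowed. Let $\mu_1,\dots,\mu_M$ be distinct from each other and from
the $z_a$ modulo $\Gamma$. Let $R$ be the supercommutative algebra with generators
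$\eta_1,\dots,\eta_M$ and relations $\eta_j^2=0$, where $\eta_j$ has the parity of
$e_{\alpha_j}$. The elements $y_j=\eta_je_{\alpha_j}$ are then even.

Let $D_j$ be the derivation of $R$ that keeps the monomials containing $\eta_j$
and kills the others. The \emph{top coefficient} of an expression is the
coefficient of $\eta_M\cdots\eta_1$. It vanishes on the image of each $D_j-1$. We
extend $J_\lambda[u]$ linearly over $R$ and over functions of $q$, with
coefficients written on the left.

\begin{definition}
Let
\[
G(x)=1+\sum_{n\ge1}\ \sum_{j_1,\dots,j_n}y_{j_1}\cdots y_{j_n}\,
\sigma_{w_1}(\mu_{j_1}-\mu_{j_2})\,\sigma_{w_2}(\mu_{j_2}-\mu_{j_3})\cdots
\sigma_{w_n}(\mu_{j_n}-x),
\]
where the indices are distinct and $w_m=(\alpha_{j_1}+\dots+\alpha_{j_m})(q)$. The
creation operator $B_M$ is the top coefficient of $B=\prod_aG(z_a)^{(a)}$. For
$\xi\in\h$ put
\[
\Phi=e^{(\xi,q)}B\,\Omega,\qquad \Psi=e^{(\xi,q)}B_M\Omega .
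\]
\end{definition}

The function $\Psi$ takes values in $V[0]$. For Lie algebras it is the weight
function of \cite{FV}. We write $G\cdot u$ for $GuG^{-1}$. In a product with
$\eta_k$, the function $G(x)$ has no pole at $x=\mu_k$ and may be evaluated there.

\begin{lemma}\label{LG}
The function $G$ is twisted periodic and $\log G\in R\otimes\n_+$. Near $\mu_k$,
\begin{equation}\label{fact}
G(x)=G_k(x)\Bigl(1+\frac{y_k}{\mu_k-x}\Bigr),\qquad G_k\ \text{regular}.
\end{equation}
Put $Y_j=G(\mu_j)\cdot y_j$ and $A_j=G^{-1}D_jG$. Then
\begin{align}
G(x)\cdot A_j(x)&=s(\mu_j-x)Y_j,\qquad\quad D_jB=J_{\mu_j}[Y_j]\,B,\label{DB}\\
A_j(x)&=\sum_ks(\mu_k-x)\bigl(\delta_{jk}y_k+[A_j(\mu_k),y_k]\bigr).\label{A}
\end{align}
\end{lemma}

\begin{proof}
Twisted periodicity is read off from the last factor of each term. The polar part
of $G$ at $\mu_k$ is $G(\mu_k)y_k/(\mu_k-x)$, which gives \eqref{fact}.

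These two properties, with constant term $1$, determine $G$. Indeed, if $G'$ also
has them, then $G'G^{-1}$ is entire and twisted periodic, hence equals $1$. Apply
this in $R\otimes U(\n_+)^{\otimes2}$, with $y_k$ replaced by its coproduct. Since
$y_k\otimes y_k=0$, both $G\otimes G$ and the coproduct of $G$ have the two
properties. So $G$ is group-like and $\log G$ is primitive.

By \eqref{fact}, the function $(D_jG)G^{-1}=G\cdot A_j$ has only the pole $\mu_j$,
with polar part $Y_j/(\mu_j-x)$. The polar part of $A_j$ at $\mu_k$ is
$(\delta_{jk}y_k+[A_j(\mu_k),y_k])/(\mu_k-x)$. Formula \eqref{pf} now gives
\eqref{A} and the first identity in \eqref{DB}. The second follows by the Leibniz
rule.
\end{proof}

The eigenvalues and the Bethe equations are expressed through
\begin{align*}
\chi(\lambda)&=\xi-\sum_a\zeta(\lambda-z_a)\gamma_a+\sum_j\zeta(\lambda-\mu_j)\alpha_j,\\
\beta_j&=(\alpha_j,\xi)-\sum_a(\alpha_j,\gamma_a)\zeta(\mu_j-z_a)
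+\sum_{k\ne j}(\alpha_j,\alpha_k)\zeta(\mu_j-\mu_k).
\end{align*}
The function $\chi$ is elliptic. Let $\widehat\chi(\lambda)$ be $\chi(\lambda)$
with each $\alpha_j$ replaced by $\alpha_jD_j$.

\begin{lemma}\label{LJ}
We have
\begin{align}
J_\lambda[G(\lambda)\cdot u]\,\Phi&=(u,\widehat\chi(\lambda))\,\Phi,
&&u\in\h,\label{Jh}\\
J_\lambda[G(\lambda)\cdot u]\,\Phi&=\sum_j\beta_j\,(u,A_j(\lambda))\,\Phi
+\sum_kb_k(u)(D_k-1)\Phi,&&u\in\n_-.\label{Jf}
\end{align}
The coefficients $b_k(u)\in R$ depend only on $u,\lambda,q$ and the pairs
$(\alpha_j,\mu_j)$. A pair with $j\neq k$ enters $b_k(u)$ only in terms containing
$\eta_j$.
\end{lemma}

\begin{proof}
For $u\in\g$ we have
$BJ_\lambda[u]B^{-1}=\partial_{u_\h}+\sum_aW(z_a)^{(a)}$, where
\[
W(x)=G(x)\cdot\bigl(s(\lambda-x)u\bigr)-(\partial_{u_\h}G(x))\,G(x)^{-1}.
\]
Differentiating $G(x+\tau)=e^{-2\pi iq}G(x)e^{2\pi iq}$ in $q$, we find
$W(x+\tau)=\Xi W(x)+2\pi iu_\h$. By \eqref{fact} the second term of $W$ is entire.
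The first has simple poles, with
\[
W_\lambda=G(\lambda)\cdot u,\qquad W_{\mu_k}=G(\mu_k)\cdot u_k,\qquad
u_k=[y_k,s(\lambda-\mu_k)u].
\]
Therefore \eqref{pf} gives
\begin{equation}\label{ward}
BJ_\lambda[u]=\Bigl(J_\lambda[G(\lambda)\cdot u]
+\sum_kJ_{\mu_k}[G(\mu_k)\cdot u_k]+\sum_ac^{(a)}\Bigr)B ,
\end{equation}
where $c\in R\otimes\h$ is determined by $G$, $u$ and $\lambda$. We apply this
identity to $e^{(\xi,q)}\Omega$.

If $u\in\h$, then $c=0$ and $u_k=-\alpha_k(u)\zeta(\lambda-\mu_k)y_k$. So \eqref{Jh}
follows from \eqref{DB}.

If $u$ is a negative root vector, the left hand side gives zero. Since $\alpha_k$
is simple, $u_k$ lies in $R\otimes\bo_-$ and has smaller height. We may thus use
\eqref{Jh} and induction on the height. We have
\begin{gather*}
\sum_ac^{(a)}\Phi=\sum_m(c,\alpha_m)(D_m-1)\Phi,\\
\eta_k(\alpha_k,\widehat\chi(\mu_k))=\eta_k\Bigl(\beta_k
+\sum_{m\ne k}(\alpha_k,\alpha_m)\zeta(\mu_k-\mu_m)(D_m-1)\Bigr).
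\end{gather*}
Up to terms of the kind collected in the $b_m(u)$, invariance of the form then
gives
\begin{align*}
J_{\mu_k}[G(\mu_k)\cdot u_k]\Phi
&=(u_k,\widehat\chi(\mu_k))\Phi+\sum_j\beta_j(u_k,A_j(\mu_k))\Phi\\
&=\sum_j\beta_j\bigl(s(\lambda-\mu_k)u,\ \delta_{jk}y_k+[A_j(\mu_k),y_k]\bigr)\Phi .
\end{align*}
Sum over $k$ and use \eqref{skew} and \eqref{A}. The result is
$-\sum_j\beta_j(u,A_j(\lambda))\Phi$, and \eqref{ward} becomes \eqref{Jf}.
\end{proof}

\begin{theorem}\label{T1}
Let $\Psi_j(\lambda)$ be the top coefficient of
$J_\lambda[s(\mu_j-\lambda)Y_j]\Phi$. Then
\begin{equation}\label{off}
t(\lambda)\Psi=\Lambda(\lambda)\Psi+2\sum_j\beta_j\Psi_j(\lambda),\qquad
\Lambda=(\chi,\chi)+(2\varrho,\chi').
\end{equation}
In particular, the Bethe equations $\beta_1=\dots=\beta_M=0$ imply
$t(\lambda)\Psi=\Lambda(\lambda)\Psi$.
\end{theorem}

\begin{proof}
We abbreviate $J=J_\lambda$ and $G=G(\lambda)$. Call a \emph{remainder} any
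expression $(J[U_1]+J'[U_2])\Phi$ in which $U_1,U_2\in R\otimes\n_+$ do not depend
on $\xi$, $N$, $z_a$ or $V_a$. We write $\equiv$ for equality up to remainders and
terms in the images of the $D_k-1$. We first obtain \eqref{off} up to a remainder,
and then show that the remainder is zero.

(a) Let $\Theta_G$ be the tensor \eqref{Theta} with $G$ applied to both factors.
The difference $\Theta_G-\Theta$ is super-antisymmetric, because the Casimir tensor
is invariant. It lies in $R\otimes\bo_+\otimes\g$, hence in
$R\otimes\bo_+\otimes\bo_+$, and all its terms have positive weight. Replacing
$\Theta$ by $\Theta_G$ in \eqref{t} therefore changes $t(\lambda)$ by
supercommutators of $J[u]$ and $J[u']$ with $u\in\bo_+$, $u'\in\n_+$.

Such a supercommutator is $\sum_aZ(z_a)^{(a)}$. Here $Z$ is $\n_+$-valued and
twisted periodic, with at most a double pole at $\lambda$ and no other poles modulo
$\Gamma$. Thus $Z$ is a combination of $s(\lambda-x)$ and $s'(\lambda-x)$, and it
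contributes a remainder. So does the action of the $q$-derivative in
$J[G\cdot h_\nu]$ on the coefficients of $G\cdot h_\nu$. Hence
\[
t(\lambda)\Phi\equiv\sum_\nu J[G\cdot h_\nu]^2\Phi
+2\sum_{\alpha>0}J[G\cdot e_\alpha]J[G\cdot f_\alpha]\Phi+J'[2\varrho]\Phi .
\]

(b) We have $[D_j,J[U]]=J[D_jU]$ and $D_j(G\cdot h_\nu)\in R\otimes\n_+$. Applying
\eqref{Jh} twice shows that the first term is
$\equiv(\widehat\chi,\widehat\chi)\Phi\equiv(\chi,\chi)\Phi$.

(c) For $U\in R\otimes\n_+$ we have
$J[U](D_k-1)\Phi=(D_k-1)J[U]\Phi-J[D_kU]\Phi$. Also
$\sum_\alpha e_\alpha(f_\alpha,A_j)=A_j$. By \eqref{Jf} and \eqref{DB}, the second
term is $\equiv2\sum_j\beta_jJ[s(\mu_j-\lambda)Y_j]\Phi$.

(d) By \eqref{Jh},
$J[2\varrho]\Phi=(2\varrho,\widehat\chi)\Phi+J[2\varrho-G\cdot2\varrho]\Phi$.
Differentiating in $\lambda$ shows that the third term is
$\equiv(2\varrho,\chi')\Phi$.

So the difference $\mathcal E(\lambda)$ of the two sides of \eqref{off} is the top
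coefficient of one remainder $(J[U_1]+J'[U_2])\Phi$. The function $\mathcal E$ is
elliptic in $\lambda$, and we claim that it is regular at each $\mu_j$. The double
pole of $\Lambda$ there has coefficient
$(\alpha_j,\alpha_j)-(2\varrho,\alpha_j)=0$, and the residue is $2\beta_j$. By
\eqref{DB} the residue of $\Psi_j$ is $-\Psi$, while $\Psi_k$ is regular for
$k\ne j$. The claim follows, and $\mathcal E$ has poles only at the $z_a$.

We prove $U_1=U_2=0$ by induction on $M$, the case $M=0$ being trivial. In the
terms of $U_1,U_2$ produced in (a)--(d), the pair $(\alpha_k,\mu_k)$ occurs only
together with $\eta_k$. Setting $\eta_k=0$ thus gives the functions $U_1,U_2$ of the
problem with that pair removed. By induction only the top coefficients
$u^{(1)},u^{(2)}$ can be nonzero. They have weight $\alpha=\sum_j\alpha_j$.

Since $U_1,U_2$ do not depend on the sites, we may take a single site $z$ carrying
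the Verma module of lowest weight $-\alpha$. Then
\[
\mathcal E(\lambda)=e^{(\xi,q)}\bigl(\sigma_{\alpha(q)}(\lambda-z)\,u^{(1)}(\lambda)
+\sigma'_{\alpha(q)}(\lambda-z)\,u^{(2)}(\lambda)\bigr)\,\omega .
\]
The point $z$ is arbitrary, and $\sigma,\sigma'$ are linearly independent as
functions of $z$. The properties of $\mathcal E$ then force $u^{(1)},u^{(2)}$ to be
entire and twisted periodic in $\lambda$. Hence they vanish.
\end{proof}

For $\g=osp(1|2)$ we use the generators of \cite{KM}:
\[
[h,v^\pm]=\pm v^\pm,\qquad [v^+,v^-]_+=-h,\qquad (v^\pm)^2=\pm X^\pm,\qquad (h,h)=1.
\]
Let $h\omega_a=-l_a\omega_a$, so that $\sum_al_a=M$. Now $q$ and $\xi$ are numbers,
and
\begin{gather*}
t(\lambda)=h(\lambda)^2+h'(\lambda)+4X^+(\lambda)X^-(\lambda)+2v^+(\lambda)v^-(\lambda),
\qquad h(\lambda)=\partial_q+\sum_a\zeta(\lambda-z_a)h_a,\\
v^\pm(\lambda)=\sum_a\sigma_{\pm q}(\lambda-z_a)v_a^\pm,\qquad
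X^\pm(\lambda)=\sum_a\sigma_{\pm2q}(\lambda-z_a)X_a^\pm .
\end{gather*}

\begin{corollary}
The $osp(1|2)$ creation operators are determined by $B_0=1$ and
\begin{equation}\label{rec}
B_M=v^+(\mu_1)B_{M-1}^{(1)}
+2X^+(\mu_1)\sum_{j=2}^M(-1)^j\sigma_{-q}(\mu_1-\mu_j)B_{M-2}^{(1,j)},
\end{equation}
where superscripts list the omitted arguments. If
\begin{equation}\label{BE}
\beta_j=\xi-\sum_al_a\zeta(\mu_j-z_a)+\sum_{k\ne j}\zeta(\mu_j-\mu_k)=0,
\qquad j=1,\dots,M,
\end{equation}
then $t(\lambda)\Psi=\Lambda(\lambda)\Psi$ with
\begin{equation}\label{F}
\Lambda=\frac{F''}{F},\qquad
F(\lambda)=e^{\xi\lambda}\prod_j\theta(\lambda-\mu_j)\prod_a\theta(\lambda-z_a)^{-l_a}.
\end{equation}
\end{corollary}

\begin{proof}
Here $Y_1=\eta_1v^++2\sum_{j\ge2}\sigma_q(\mu_j-\mu_1)\eta_1\eta_jX^+$, so
\eqref{rec} is the top coefficient of $D_1B=J_{\mu_1}[Y_1]B$. The rest is Theorem
\ref{T1} with $\chi=F'/F$.
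\end{proof}

\begin{remark}
When both periods tend to infinity, $\zeta(x)\to1/x$ and $\sigma_w(x)\to1/x-1/w$.
The condition $\sum_al_a=M$ can be removed by adding one site and sending it to
infinity. For $\xi=0$ and $q\to\infty$, formulas \eqref{rec}--\eqref{F} become the
recurrence, the Bethe equations and the eigenvalues of \cite{KM}.
\end{remark}

\section{Completeness for the $osp(1|2)$ model}

Let the spins $l_a$ be complex numbers whose sum $M$ is a positive integer, and let
the $osp(1|2)$-modules $V_a$ be irreducible. In a module of spin $l$,
\begin{equation}\label{ck}
v^-(v^+)^k\omega=c_k(v^+)^{k-1}\omega,\qquad c_{2n}=-n,\quad c_{2n+1}=l-n .
\end{equation}
So $V[0]$ has the basis $|k\rangle=\prod_a(v_a^+)^{k_a}\Omega$, $k\in\K$, where
\[
\K=\Bigl\{k\in\Z_{\ge0}^N:\ \sum_ak_a=M,\quad
k_a\le2l_a\ \text{ whenever } l_a\in\Z_{\ge0}\Bigr\}.
\]
We call the spins $\frac12,\frac32,\frac52,\dots$ \emph{half-odd}. Let
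$\K'\subset\K$ consist of those $k$ that also satisfy $k_a\le2l_a$ for every half-odd
$l_a$. Put $d=|\K|$ and $d'=|\K'|$.

The $sl(2)$ model will be treated in parallel. Its generators satisfy $[h,e]=e$,
$[h,f]=-f$, $[e,f]=h$, and
$t(\lambda)=h(\lambda)^2+h'(\lambda)+2e(\lambda)f(\lambda)$. We take the
$(2l_a+1)$-dimensional module if $l_a\in\Z_{\ge0}$ and the Verma module otherwise.
Then $V[0]$ has the basis $|k\rangle=\prod_ae_a^{k_a}\Omega$, $k\in\K$. Here
$B_M=\prod_je(\mu_j)$, and Theorem \ref{T1} gives \eqref{BE} and \eqref{F} again.

In both models $H^{(0)}=\partial_q^2+U(q)$, and the coefficients of all hamiltonians
are regular outside $\frac12\Gamma$. Fix $q_0\notin\frac12\Gamma$. Let $\Sol_E$ be the
$2d$-dimensional space of solutions of $H^{(0)}\psi=E\psi$ near $q_0$. We call $E$
the \emph{energy}.

A function $\Psi$ satisfying \eqref{BE} is called a \emph{Bethe function}. Its
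eigenvalues for $H^{(a)}$ and $H^{(0)}$ are denoted $E^{(a)}$ and $E^{(0)}$. By the
formulas for $B_M$, the product $\theta(2q)^M\Psi$ is entire in $q$. The operators
\[
T_1\psi(q)=\psi(q+1),\qquad
T_2\psi(q)=\exp\Bigl(2\pi i\sum_az_ah_a\Bigr)\psi(q+\tau)
\]
commute with $t(\lambda)$. The quasi-periodicity of $\sigma_w$ in $w$ gives, in both
models,
\begin{equation}\label{mult}
T_1\Psi=e^\xi\Psi,\qquad
T_2\Psi=\exp\Bigl(\tau\xi+2\pi i\sum_j\mu_j-2\pi i\sum_al_az_a\Bigr)\Psi .
\end{equation}

As in \cite{TV}, we study large $\xi$, where the roots gather at the sites. Their
rescaled positions are zeros of the monic Laguerre polynomial
$P_k(\nu)=2^{-k}k!\,L_k^{(-2l-1)}(-2\nu)$, which satisfies
\begin{equation}\label{lag}
\nu P_k''+2(\nu-l)P_k'=2kP_k,\qquad P_k(0)=2^{-k}\prod_{j=0}^{k-1}(j-2l).
\end{equation}
For $osp(1|2)$ the leading term of $\Psi$ contains the alternating sum
\[
\varphi_k(\nu_1,\dots,\nu_k)=\sum_{\pi\in S_k}
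\frac{\operatorname{sgn}\pi}
{(\nu_{\pi(1)}-\nu_{\pi(2)})\cdots(\nu_{\pi(k-1)}-\nu_{\pi(k)})\,\nu_{\pi(k)}} .
\]
We must show that it does not vanish. The proof uses a matrix built from the zeros,
in the manner of \cite{ABC}.

\begin{lemma}\label{LP}
If $2l\notin\{0,1,\dots,k-1\}$, the zeros $\nu_i$ of $P_k$ are simple and nonzero,
and $\varphi_k(\nu)\ne0$. More precisely, $P_k(0)^2\varphi_k(\nu)^2=\Delta_k$, where
\[
\Delta_{2m}=(2m-1)!!\prod_{i=1}^m(2i-1-2l),\qquad \Delta_{2m+1}=(2m+1)\Delta_{2m}.
\]
\end{lemma}

\begin{proof}
By \eqref{lag} the zeros are nonzero, hence simple, and
$\sum_{j\ne i}(\nu_i-\nu_j)^{-1}=l/\nu_i-1$.

Let $G_0$ be the limit of $G$ in which $\sigma_w(x)$ is replaced by $1/x$, with
$\mu_j-x=\nu_j$. Its top coefficient is $\varphi_k(v^+)^k$. By Lemma \ref{LG},
$\log G_0$ has only terms of degree one and two in the $\eta_j$. Reading them off,
we get
\[
G_0=\Bigl(1+\sum_j\frac{y_j}{\nu_j}\Bigr)
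\exp\Bigl(-\sum_{i<j}\frac{\eta_i\eta_j}{\nu_i\nu_j}\,\mathsf A_{ij}X^+\Bigr),
\qquad \mathsf A_{ij}=\frac{\nu_i+\nu_j}{\nu_i-\nu_j},\quad \mathsf A_{ii}=0 .
\]
Thus $\pm\varphi_k\prod_i\nu_i$ is the Pfaffian of $\mathsf A$ for even $k$. For odd
$k$ it is the Pfaffian of $\mathsf A$ bordered by ones. In both cases its square is
the determinant of $\mathsf A$ plus the matrix of ones. That determinant is
$\det(1+\mathsf Z)$, where $\mathsf Z_{ij}=2\nu_i/(\nu_i-\nu_j)$ and
$\mathsf Z_{ii}=0$.

Let $\mathsf T=2(\nu\partial_\nu+\nu-l)$ act on polynomials of degree less than $k$,
with the result reduced modulo $P_k$. In the Lagrange basis at the $\nu_i$ its
diagonal vanishes, and its other entries are
$\mathsf Z_{ij}P_k'(\nu_i)/P_k'(\nu_j)$. So $\mathsf T$ is similar to $\mathsf Z$. The
Laguerre recurrences give
\[
2(\nu\partial_\nu+\nu-l)P_n=2P_{n+1}-\tfrac12n(n-1-2l)P_{n-1}.
\]
Hence $\mathsf T$ is tridiagonal in the basis $P_0,\dots,P_{k-1}$, and
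$\Delta_k=\det(1+\mathsf T)$ obeys
\[
\Delta_{n+1}=\Delta_n+n(n-1-2l)\Delta_{n-1},\qquad \Delta_0=\Delta_1=1 .
\]
The stated products solve this recurrence. They are nonzero because $2i-1\le k-1$.
\end{proof}

\begin{lemma}\label{LB}
For all sufficiently large real $E$, the space $\Sol_E$ of either model has a basis
$\psi_{k,\pm}$, $k\in\K$, with the following properties.
\begin{enumerate}
\item[(i)] Each $\theta(2q)^M\psi_{k,\pm}$ extends to an entire function.
\item[(ii)] The $\psi_{k,\pm}$ are joint eigenfunctions of $t(\lambda)$, $T_1$, $T_2$.
Their joint eigenvalues are pairwise distinct and are the same in the two models.
\item[(iii)] The function $\psi_{k,\pm}$ is proportional to a nonzero Bethe function
if and only if $k\in\K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of the roots.} Fix $k\in\K$ and put $\epsilon=1/\xi$. We seek the
roots in the form $z_a+\epsilon\nu$, where $\nu$ runs over the zeros of a monic
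polynomial $Q_a$ of degree $k_a$. In the variable $\nu=(\lambda-z_a)/\epsilon$, the
function \eqref{F} is a constant times $\nu^{-l_a}Q_a(\nu)\exp\int p_a\,d\nu$. Here
$p_a=1+O(\epsilon)$ is holomorphic in $\nu$ on a fixed large disc, in $\epsilon$, in
the spins and in the coefficients of all $Q_b$. We impose
\begin{equation}\label{div}
Q_a\ \text{ divides }\ \nu Q_a''+2(\nu p_a-l_a)Q_a'\ \text{ on the disc},
\qquad a=1,\dots,N .
\end{equation}
Equivalently, $F''/F-l_a(l_a+1)(\lambda-z_a)^{-2}$ has no pole on the disc except a
simple one at $z_a$. When the zeros of the $Q_a$ are simple and nonzero, \eqref{div}
is the system \eqref{BE}.

At $\epsilon=0$ the remainder of the division is
$\nu Q_a''+2(\nu-l_a)Q_a'-2k_aQ_a$. It is affine in the lower coefficients of $Q_a$.
Its linear part is triangular, with nonzero diagonal entries $2(j-k_a)$,
$0\le j<k_a$. By the implicit function theorem, \eqref{div} has a unique solution
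near the Laguerre polynomials $P_{k_a}$ of spins $l_a$. It is holomorphic in
$\epsilon$ and in the spins.

For this solution $\Lambda=F''/F$ has an expansion of the form \eqref{H}. Its residue
at $z_a$ and its value at a fixed point $\lambda$ give
\[
\epsilon E^{(a)}=k_a-l_a+O(\epsilon),\qquad \epsilon^2E^{(0)}=1+O(\epsilon).
\]
For large $E>0$, the equation $E^{(0)}=E$ therefore has two solutions
$\xi=\pm\sqrt E\,(1+o(1))$. We obtain $2d$ sets of values
$(\Lambda,T_1,T_2)$ from \eqref{F} and \eqref{mult}, the same for both models. They
are distinct, since $|e^\xi|$ determines the sign and then the $E^{(a)}$ determine
$k$. It remains to realize each set by a nonzero eigenfunction. These $2d$ functions
will then be independent, hence a basis.

\emph{The case $k\in\K'$.} By Lemma \ref{LP} the zeros are simple and nonzero for
small $\epsilon$, so $\Psi$ is a Bethe function. A term of $B_M$ has order
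$\epsilon^{-M}$ only if every root is attached to the site that it approaches. For
$osp(1|2)$ this gives
\[
\epsilon^MB_M\Omega\ \longrightarrow\ \pm\prod_a\varphi_{k_a}(\nu^{(a)})\,|k\rangle\ne0 ,
\]
where $\nu^{(a)}$ denotes the zeros of $P_{k_a}$. For $sl(2)$ the factor
$\varphi_{k_a}$ is replaced by $\prod_i1/\nu_i^{(a)}$. So $\Psi\ne0$.

\emph{The case $k\notin\K'$.} Some spin is half-odd, so at least two spins are not
integers. Vary the non-integer spins slightly, keeping their sum. This preserves
$\K$, and the hamiltonians depend polynomially on these spins. For generic such
spins $\K'=\K$, and the previous case applies for small $\epsilon$. By analyticity,
the pairs $(\epsilon,l)$ that give a nonzero Bethe function are dense in a
neighbourhood of $\epsilon=0$ and the original spins.

Approach the required pair by a sequence of such pairs. Normalize the Cauchy data
$(\Psi,\partial_q\Psi)$ at $q_0$ to unit length and pass to a convergent subsequence.
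By continuous dependence for ordinary differential equations, the functions converge
locally uniformly outside $\frac12\Gamma$. After multiplication by $\theta(2q)^M$ they
converge everywhere, by the maximum principle. The limit is nonzero and satisfies (i)
and (ii).

It remains to show that this limit is not a Bethe function. Choose $a$ with $l_a$
half-odd and $k_a>2l_a$. Solve \eqref{div} with $(l_a,k_a)$ replaced by
$(-l_a-1,\,k_a-2l_a-1)$, and multiply the resulting $Q_a$ by $\nu^{2l_a+1}$. This
changes neither $F'/F$ nor $l_a(l_a+1)$, so it solves the original problem. By
uniqueness it is our solution. Hence the residue of $F'/F$ at $z_a$ is not $-l_a$.

Suppose that a Bethe function had the same $\Lambda$ and the same $e^\xi$. Its
function $F_1$ in \eqref{F} has exponent $-l_a$ at $z_a$. So $F$ and $F_1$ are
independent solutions of one equation, and their Wronskian is a nonzero constant.
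Continue both under $\lambda\mapsto\lambda+1$ along a fixed line avoiding the sites.
Both are multiplied by $\kappa e^\xi$, where $\kappa\ne0$ depends only on the spins,
the sites and the line. Then $\kappa^2e^{2\xi}=1$, which is impossible for large $E$.
\end{proof}

\begin{theorem}\label{T2}
Consider the elliptic $osp(1|2)$ model with arbitrary complex spins and distinct
sites. For all but finitely many $E\in\C$, the Bethe functions of energy $E$ span a
subspace of dimension exactly $2d'$ in the $2d$-dimensional space $\Sol_E$. Thus,
outside this finite set, they contain a basis of $\Sol_E$ if and only if there is no
half-odd spin with $2l_a<M$. In particular they are complete for all
finite-dimensional irreducible modules.
\end{theorem}

\begin{proof}
A nonzero Bethe function of large real energy is a joint eigenfunction, so it is
proportional to one of the $\psi_{k,\pm}$. Lemma \ref{LB} thus gives the dimension
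$2d'$ for all large real $E$.

The differences $\beta_j-\beta_1$ do not contain $\xi$ and are elliptic in each root.
They cut out an algebraic subvariety $X$ of the set of admissible configurations in
$(\C/\Gamma)^M$. The equation $\beta_1=0$ determines $\xi$. The shift
$\mu_j\mapsto\mu_j+\tau$ sends $\xi$ to $\xi-2\pi i$ and multiplies $B_M$ by
$e^{2\pi iq}$, so it leaves $\Psi$ and $\Lambda$ unchanged.

Hence $E^{(0)}$ is a regular function on $X$. Moreover, the components of
$e^{-\xi q_0}(\Psi,\partial_q\Psi)(q_0)$ are meromorphic in the roots, with the
common multiplier $e^{2\pi iq_0}$. They are therefore rational sections of one line
bundle on $(\C/\Gamma)^M$, regular on $X$.

Consequently, the $n$-tuples of points of $X$ with equal energies and independent
Bethe functions form a constructible set. By Chevalley's theorem its image in the
$E$-line is finite or has finite complement. For $n=2d'$ the image contains all large
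real $E$, so its complement is finite. For $n=2d'+1$ it omits all large real $E$, so
it is finite.

Finally, if $l_a$ is half-odd and $2l_a<M$, the index with $k_a=M$ lies in
$\K\setminus\K'$. If there is no such spin, then $\K=\K'$.
\end{proof}

\begin{remark}
The simplest incomplete case is $l_1=\frac12$, $l_2=\frac32$, where $d=3$ and $d'=2$.
By the proof of Lemma \ref{LB}, the missing eigenfunctions at large energy are limits
of Bethe functions in which $2l_a+1$ roots fall on the site $z_a$.
\end{remark}

\section{Relation to the $sl(2)$ Gaudin model}

We mark the objects of the $sl(2)$ model with a tilde, and identify the two zero
weight spaces through the bases $|k\rangle$.

\begin{lemma}\label{L0}
In either model, a matrix differential operator with meromorphic coefficients that
annihilates $\Sol_E$ for infinitely many $E$ is zero. The hamiltonians
$H^{(0)},\dots,H^{(N)}$ commute.
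\end{lemma}

\begin{proof}
Write the operator as $\sum_m(K_{0,m}+K_{1,m}\partial_q)(H^{(0)})^m$. On $\Sol_E$ it
acts as $\sum_mE^m(K_{0,m}+K_{1,m}\partial_q)$. Cauchy data are arbitrary at each
regular point, so this polynomial in $E$ vanishes identically. By Lemma \ref{LB}, the
commutators of the hamiltonians annihilate $\Sol_E$ for all large real $E$.
\end{proof}

\begin{theorem}\label{T3}
For arbitrary spins and distinct sites there is a $d\times d$ matrix differential
operator $\mathcal D$ in $q$ such that
\begin{equation}\label{int}
t(\lambda)\,\mathcal D=\mathcal D\,\widetilde t(\lambda)\qquad\text{for all }\lambda .
\end{equation}
Its coefficients are meromorphic with poles only in $\frac12\Gamma$, and it commutes
with $T_1$ and $T_2$. It maps $\widetilde\Sol_E$ isomorphically onto $\Sol_E$ for all
but finitely many $E$.
\end{theorem}

\begin{proof}
Let $E$ be large and real. Let $\mathcal W$ and $\widetilde{\mathcal W}$ be the
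$2d\times2d$ matrices with columns $(\psi_{k,\pm},\partial_q\psi_{k,\pm})$ for the two
models. Since $\widetilde H^{(0)}$ has no first order term,
$\det\widetilde{\mathcal W}$ is a nonzero constant. The upper blocks $K_0,K_1$ of
$\mathcal W\widetilde{\mathcal W}^{-1}$ define an operator
$\mathcal D_E=K_0+K_1\partial_q$ that sends $\widetilde\psi_{k,\pm}$ to $\psi_{k,\pm}$.

By Lemma \ref{LB}, $K_0$ and $K_1$ commute with $T_1,T_2$. Their poles lie in
$\frac12\Gamma$ and have order at most $2d(M+1)$. Operators of order at most one with
these two properties form a finite-dimensional space $\mathcal L$, which does not
depend on $E$.

For $\mathcal A\in\mathcal L$ consider the conditions
\begin{equation}\label{lin}
\bigl(H^{(i)}\mathcal A-\mathcal A\widetilde H^{(i)}\bigr)\,\widetilde\Sol_E=0,
\qquad i=0,\dots,N .
\end{equation}
Division by $\widetilde H^{(0)}-E$ turns them into linear equations on $\mathcal A$
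with coefficients polynomial in $E$. Their solution space over $\C(E)$ has a basis of
polynomials in $E$. This basis specializes to a basis of solutions for all but
finitely many $E$. Choose a large real $E_*$ that is not exceptional. By Lemma
\ref{LB}(ii), $\mathcal D_{E_*}$ satisfies \eqref{lin} at $E_*$. Hence there is a
polynomial solution $\mathcal A(E)=\sum_m\mathcal A_mE^m$ with
$\mathcal A(E_*)=\mathcal D_{E_*}$. Put
\[
\mathcal D=\sum_m\mathcal A_m\bigl(\widetilde H^{(0)}\bigr)^m .
\]
This operator acts on $\widetilde\Sol_E$ as $\mathcal A(E)$, and each
$\widetilde H^{(i)}$ preserves $\widetilde\Sol_E$. So
$H^{(i)}\mathcal D-\mathcal D\widetilde H^{(i)}$ annihilates every $\widetilde\Sol_E$,
and it vanishes by Lemma \ref{L0}. The double pole coefficients in \eqref{H} equal
$l_a(l_a+1)$ in both models, which gives \eqref{int}.

In terms of Cauchy data at $q_0$, the determinant of
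$\mathcal D:\widetilde\Sol_E\to\Sol_E$ is a polynomial in $E$. It is nonzero at $E_*$,
so it has finitely many zeros.
\end{proof}

\begin{corollary}
For every $E\in\C$, the Gaudin hamiltonians of the two models have the same joint
spectrum on $\Sol_E$ and $\widetilde\Sol_E$, counted with algebraic multiplicities.
\end{corollary}

\begin{proof}
For any numbers $x_a$, the characteristic polynomials of $\sum_ax_aH^{(a)}$ and
$\sum_ax_a\widetilde H^{(a)}$ on these spaces depend polynomially on $E$. By Theorem
\ref{T3} they agree outside a finite set.
\end{proof}

\begin{remark}
Let $N=1$, $l=M$ and $n=\lfloor l/2\rfloor$. Then
$\widetilde H^{(0)}=\partial_q^2-l(l+1)\wp(q)$ is the Lam\'e operator, while
\[
H^{(0)}=\partial_q^2-4\wp(2q)X^+X^--2\wp(q)v^+v^- .
\]
On $V[0]$ we have $v^+v^-=c_l$ by \eqref{ck}, and the value of the Casimir element
gives $X^+X^-=n(n+1)$. The duplication formula for $\wp$ yields
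\[
H^{(0)}=\partial_q^2-m(m+1)\wp(q)
-n(n+1)\Bigl(\wp\bigl(q+\tfrac12\bigr)+\wp\bigl(q+\tfrac\tau2\bigr)
+\wp\bigl(q+\tfrac{1+\tau}2\bigr)\Bigr),
\]
with $m=n-1$ for even $l$ and $m=n+1$ for odd $l$. These are exactly the
Treibich--Verdier partners of the Lam\'e operator in \cite[Section 4]{T}. Theorem
\ref{T3} extends that scalar result to the commuting matrix operators with any number
of sites.
\end{remark}

\section{Conclusion}

The Bethe Ansatz for the elliptic Gaudin model was established for all basic classical
Lie superalgebras. For $osp(1|2)$ the span of the Bethe functions was determined for
all complex spins. The only obstruction to completeness at generic energy is a
half-odd spin with $2l_a<M$. Even then, the model is related to the $sl(2)$ model by a
differential intertwiner and has the same spectrum at every energy.

Completeness and the intertwining theorem were proved here only in rank one. The
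finitely many exceptional energies were not located, and no closed formula for
$\mathcal D$ was obtained. Since $osp(1|2n)$ and $so(2n+1)$ have the same Bethe
equations, it is natural to ask whether Theorem \ref{T3} extends to that pair.

\end{document}
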